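# Gorenstein algebras, cubic forms, and quadruple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gorenstein perfect algebra of grade 1 that is birational onto its image is presented by a symmetric matrix subject to Catanese's ring condition. We solve this condition for matrices of every size, over any Noetherian local ring, provided the loci of triple and quadruple points have at least the expected grades, 3 and 4. If the second grade exceeds 4, then the algebra is a specialization of an explicit generic algebra, built from a symmetric matrix and a cubic form that are subject to no equations. The generic algebras are normal, and they attain all of Kleiman and Ulrich's bounds on the heights of Fitting ideals. In particular, the quadruple-point locus can have codimension 6, which answers a question of theirs. We give applications to deformations and to canonical surfaces.

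## 1. Introduction

Suppose a Gorenstein variety is mapped finitely and birationally onto a hypersurface in a smooth variety. Locally, it is then encoded in a single symmetric matrix, however large its embedding codimension may be. This encoding is hard to use in reverse, because the cokernel of a symmetric matrix is seldom a ring. For it to be one, all the submaximal minors must lie in the ideal generated by those that avoid the first row. This is the *ring condition*, RC. In this paper, we determine the matrices that satisfy it.

Catanese [Cat] introduced the condition in order to describe canonical surfaces. Mond and Pellikaan [MP] applied it to multiple points, and de Jong and van Straten [JS] to deformations. Kleiman and Ulrich [KU] extended the theory to every Noetherian local ring $R$, and translated it into the language of self-linkage and symbolic squares. These works characterize the algebras, but do not parametrize them. For matrices of size at most 3, the Pfaffian theorem of Buchsbaum and Eisenbud [BE] supplies parameters. To our knowledge, no solution has been given for matrices of arbitrary size.

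We adopt the setting of [KU]. Let $B$ be a finite $R$-algebra that is perfect of grade 1, and set $F_i:=\operatorname{Fitt}_i^R(B)$. Call $B$ *Gorenstein* if $\operatorname{Ext}^1_R(B,R)\cong B$ as $B$-modules, and *birational* if $\operatorname{grade}F_1\ge2$. The ideal $F_{r-1}$ defines the locus $N_r$ of $r$-fold points, whose expected codimension is $r$. For Gorenstein $B$, Kleiman and Ulrich [KU, (2.9)(1)] proved that
$$\operatorname{height}F_i\le\binom{i+1}{2}\quad\text{if } i\ge2 \text{ and } F_i\ne R.$$
For $N_3$, this is the expected bound. They left open whether $N_4$ can have codimension greater than 4. We'll see that it can, and that this case is the one in which RC has a free solution.

In Section 2, we write the matrix as a symmetric block $S$, bordered by a column $v$ and a corner entry $a$. Proposition (2.5) attaches a border satisfying RC to every $S$ and every cubic form $f$, by formulas with integer coefficients.

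In Section 3, we find all the borders, assuming $\operatorname{grade}F_2\ge3$ and $\operatorname{grade}F_3\ge4$. These inequalities hold, for instance, for the cone over a surface with ordinary singularities. Set $M:=\operatorname{Cok}S$. Theorem (3.2) asserts that the existence of a corner satisfying RC is a *linear* condition on $v$: the class of $v$ must lie in a certain submodule $L$ of $M$. Proposition (3.1) determines $L$ through an exact sequence,
$$0\to\operatorname{Sym}^3M\to L\to\operatorname{Ext}^4_R(\textstyle\bigwedge^3M,R)\to0.$$
The last term is supported on $N_4$, and vanishes if $\operatorname{grade}F_3>4$. In that case, every algebra comes from a cubic form; see Theorem (3.3). The nearest precedent lies one step lower in the chain of multiple-point loci. Namely, for a matrix that need not be symmetric, RC means that the determinant lies in the symbolic square of the double-point ideal; see [JS] and [KU, (3.1)].

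In Section 4, we study the generic algebras. Theorem (4.4) asserts that they are Gorenstein domains, smooth in codimension 4, and that they attain the bound of Kleiman and Ulrich for every $i$ in every characteristic. On the other hand, Corollary (4.5) shows that the expected bound on $N_4$ does hold unless the closed fiber is a local algebra whose maximal ideal has square zero. Corollary (4.6) shows that the algebras violating the expected bound have unobstructed deformations.

The results have two limits. When $\operatorname{grade}F_3=4$, we describe all the algebras with a given $S$, but the Ext module varies with $S$, so the parameters are not free. When $\operatorname{grade}F_3\le3$, the construction still applies, but we claim no classification.

## 2. The ring condition

In this section, we fix notation, recall the relation between matrices and algebras, and construct solutions of RC. All rings are commutative and Noetherian. The unit ideal has infinite grade. We write $\mathbf I_r$ for the ideal of $r$ by $r$ minors, which is the unit ideal if $r\le0$, and we write $^*$ for transposes and duals.

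**Setup (2.1).** Let $S=(s_{ij})$ be a symmetric $n$ by $n$ matrix over a ring $R$. Let $V:=R^n$, with basis $e_1,\dots,e_n$, and set
$$M:=V/SV,\quad \alpha:=\det S,\quad A:=\operatorname{adj}S,\quad J_i:=\mathbf I_{n+1-i}(S).$$
Thus $J_i$ defines the locus where $S$ has corank at least $i$, and $J_2$ is generated by the entries of $A$. If $S$ is generic over $\mathbb Z$ or over a field, then $J_i$ has grade $\binom{i+1}2$ for $1\le i\le n$; see [Ku] or [Jo].

By Jacobi's identity, there are elements $A_{ij,kl}$, each zero or a signed minor of size $n-2$, such that
$$\alpha A_{ij,kl}=A_{ik}A_{jl}-A_{il}A_{jk}.\tag{2.1.1}$$
Multiply by $Se_l$, sum over $l$, and cancel $\alpha$ in the generic case. The result is
$$A_{ik}e_j-A_{jk}e_i=\sum_lA_{ij,kl}\,Se_l.$$
Hence the class of $A_{pq}e_j$ in $M$ is symmetric in $p,q,j$. The resulting symmetric trilinear map vanishes when its last argument lies in $SV$. So it induces a map
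$$\mu\colon\operatorname{Sym}^3M\to M,\qquad e_pe_qe_j\mapsto A_{pq}e_j,\tag{2.1.2}$$
whose image is $J_2M$.

Given $v\in V$ and $a\in R$, set
$$\varphi=\varphi(S,v,a):=\begin{pmatrix}a&v^*\\ v&S\end{pmatrix},\qquad w:=Av,\qquad \Delta:=\det\varphi=a\alpha-v^*w.$$
Define a matrix $C$ by $C_{ik}:=aA_{ik}-\sum_{j,l}A_{ij,kl}v_jv_l$. Then (2.1.1) and block inversion in the generic case yield
$$\alpha C=ww^*+\Delta A\quad\text{and}\quad \operatorname{adj}\varphi=\begin{pmatrix}\alpha&-w^*\\-w&C\end{pmatrix}.\tag{2.1.3}$$
Set $I:=(\alpha,w_1,\dots,w_n)$. This is the ideal of maximal minors of the last $n$ columns of $\varphi$, and $I\subset J_2$. If $I\ne R$ and $\operatorname{grade}I\ge2$, then the Hilbert–Burch theorem says that $I$ is perfect of grade 2 and is presented by those columns. The ring condition reads
$$C_{ik}\in I\quad\text{for all }i,k.\tag{RC}$$
Equivalently, $\mathbf I_n(\varphi)=I$.

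**Lemma (2.2).** *The following operations preserve the ideals $I$ and $J_i$, the condition RC, and, up to isomorphism, the module $\operatorname{Cok}\varphi$ with its first generator:*

(a) *replacing $(v,a)$ by $(v+S\lambda,\ a+2\lambda^*v+\lambda^*S\lambda)$, where $\lambda\in V$;*

(b) *replacing $(S,v)$ by $(gSg^*,gv)$, where $g$ is invertible.*

*If $S$ has an invertible principal submatrix $U$ of size $n-c$, then these operations reduce $\varphi$ to the direct sum of $U$ and a matrix $\varphi(S',v',a')$, where $S'$ is the Schur complement of $U$. If $R$ is local, then we may take $c$ to be the corank of $S$ over the residue field.*

**Proof.** Both operations are congruences of $\varphi$ that fix the first generator of the cokernel. They act on $(v\mid S)$ by row and column operations. The first assertion follows.

For the second, clear the blocks adjacent to $U$ by (b), with $\det g=\pm1$. Then clear the corresponding entries of $v$ by (a). Finally, over a field, a maximal independent set of rows of a symmetric matrix determines an invertible principal submatrix. ∎

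The next proposition collects known facts, due to Catanese, Mond and Pellikaan, and Kleiman and Ulrich.

**Proposition (2.3).** (1) *Let $R$ be local, and let $B$ be a birational Gorenstein perfect algebra of grade $1$ with $F_1\ne R$. With respect to any generators $1,u_1,\dots,u_n$, the module $B$ is presented by a matrix $\varphi(S,v,a)$ satisfying RC, and $I=F_1$.*

(2) *Conversely, let $R$ be any ring. Assume that $\varphi$ satisfies RC, that $I\ne R$, that $\operatorname{grade}I\ge2$, and that $\Delta$ is regular. Then $B:=\operatorname{Cok}\varphi$ has a unique $R$-algebra structure with the first generator as identity, and $B$ is birational, Gorenstein, and perfect of grade $1$. If $R$ is local, then the other assumptions imply that both $\Delta$ and $\alpha$ are regular.*

(3) *In either case, $F_2=J_2$, and $\sqrt{F_i}=\sqrt{J_i}$ for $i\ge2$.*

**Proof.** Assertion (1) is [KU, (2.3) and (3.6)(1)]. Assertion (3) holds locally at the primes containing $I$ by [KU, (3.6)(3) and (2.8)], and is trivial at the other primes.

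We recall the proof of (2), since we'll need the formula it gives. By (2.1.3), we have $I^2\subset(\Delta,\alpha)\subset I$. So $(\Delta,\alpha)$ has grade 2. Hence, in the local case, $\Delta,\alpha$ form a regular sequence in either order; in general, $\alpha$ is regular modulo the regular element $\Delta$.

The row $(\alpha,-w^*)$ identifies $\operatorname{Cok}\varphi$ with $I/(\Delta)$. Dividing by $\alpha$, we identify $B$ with the submodule of $(R/(\Delta))[1/\alpha]$ generated by 1 and the elements $u_i:=-w_i/\alpha$. By (2.1.3),
$$u_iu_k=C_{ik}/\alpha.\tag{2.3.1}$$
So RC makes $B$ a subring. The multiplication is unique because $\alpha$ is $B$-regular and $\alpha B\subset R\cdot1$. For the same reasons, the $R$-isomorphism $\operatorname{Ext}^1_R(B,R)\cong B$ given by the symmetry of $\varphi$ is $B$-linear. ∎

**Lemma (2.4).** *Fix $S$ and $v$ with $\operatorname{grade}I\ge2$ and $\operatorname{grade}J_2\ge3$. Then the set of $a$ for which RC holds is either empty or a coset of $I$.*

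**Proof.** Adding an element of $I$ to $a$ preserves RC. If $a$ and $a'$ both satisfy RC, then $(a-a')J_2\subset I$. Every associated prime $\mathfrak p$ of $I$ has $\operatorname{depth}R_{\mathfrak p}=2$, so it does not contain $J_2$. Hence $a-a'\in I$. ∎

We now construct solutions. Let $\tau=(p,q,j)$ and $\sigma=(r,s,l)$ run through the weakly increasing triples of indices, ordered lexicographically. Set
$$h_\tau:=A_{pq}A_{jp,jq},\qquad h_{\tau\sigma}:=A_{qs}A_{jr,lp}+A_{pr}A_{js,lq}+A_{jl}A_{ps,qr}.$$
Given a cubic form $f=\sum t_\tau e_pe_qe_j$ in $\operatorname{Sym}^3V$, set
$$v(f):=\sum_\tau t_\tau A_{pq}e_j,\qquad a(f):=\sum_\tau t_\tau^2h_\tau+\sum_{\tau<\sigma}t_\tau t_\sigma h_{\tau\sigma}.$$
Thus $v(f)$ represents the image of $f$ under $\mu$.

**Proposition (2.5).** *For every symmetric matrix $S$ and every cubic form $f$ over any ring, the matrix $\varphi(S,v(f),a(f))$ satisfies RC. If $S$ and $f$ are generic over $\mathbb Z$ or over a field, then $\operatorname{grade}I=2$.*

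**Proof.** Consider the generic case. Suppose a prime element $\pi$ divides $\alpha$ and every $w_i$. Then $\pi$ involves only the $s_{ij}$. The coefficient of $t_{ppp}$ in $w_p$ is $A_{pp}^2$, so $\pi$ divides every $A_{pp}$. By (2.1.1),
$$A_{pq}^2\equiv A_{pp}A_{qq}\pmod\alpha.\tag{2.5.1}$$
Hence $J_2\subset(\pi)$, contrary to $\operatorname{grade}J_2\ge3$. Thus $\operatorname{grade}I=2$.

Since RC is preserved by specialization, it suffices to prove it in the generic case over $\mathbb Z$. We may localize at an associated prime of $I$. Then $J_2$ becomes the unit ideal. So, by (2.5.1), some diagonal entry $\gamma:=A_{mm}$ is a unit. Set
$$\kappa_i:=A_{im}/\gamma,\qquad E_{ik}:=A_{mi,mk}/\gamma.$$
Then $E$ is symmetric, and (2.1.1) gives $A=\gamma\kappa\kappa^*+\alpha E$. Substitute this expression into (2.1.1), and cancel $\alpha$. Modulo $\alpha$, we obtain
$$A_{ij,kl}\equiv\gamma\,(\kappa_i\kappa_kE_{jl}+\kappa_j\kappa_lE_{ik}-\kappa_i\kappa_lE_{jk}-\kappa_j\kappa_kE_{il}).\tag{2.5.2}$$

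From now on, work modulo $I$, with $v=v(f)$. We have $\kappa^*v=w_m/\gamma\equiv0$. So (2.5.2) yields
$$C_{ik}\equiv\bigl(a(f)-v^*Ev\bigr)A_{ik}.$$
It remains to show that $a(f)\equiv v^*Ev$. Set
$$k_\tau:=\kappa_p\kappa_q\kappa_j,\qquad x_\tau:=\kappa_qE_{jp}+\kappa_pE_{jq}-\kappa_jE_{pq}.$$
Insert (2.5.2) into the definitions of $h_\tau$ and $h_{\tau\sigma}$. In $h_{\tau\sigma}$, the terms containing $E_{pr}$ and $E_{qs}$ cancel, and we find
$$\begin{aligned}h_\tau&\equiv\gamma^2(\kappa_p^2\kappa_q^2E_{jj}-k_\tau x_\tau),\\ h_{\tau\sigma}&\equiv\gamma^2(2\kappa_p\kappa_q\kappa_r\kappa_sE_{jl}-k_\tau x_\sigma-k_\sigma x_\tau).\end{aligned}$$
Since $v\equiv\gamma\sum t_\tau\kappa_p\kappa_qe_j$, summing gives
$$a(f)\equiv v^*Ev-\gamma^2\Bigl(\sum t_\tau k_\tau\Bigr)\Bigl(\sum t_\tau x_\tau\Bigr).$$
Finally, $\gamma\sum t_\tau k_\tau\equiv\kappa^*v\equiv0$. ∎

## 3. The structure theorem

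In this section, we find all the solutions of RC with a given block $S$. Call $S$ *admissible* if
$$\alpha\text{ is regular},\qquad\operatorname{grade}J_2\ge3,\qquad\operatorname{grade}J_3\ge4.$$
For such an $S$, set
$$L=L(S):=\{\,m\in M\mid J_3^k\,m\subset J_2M\text{ for some }k\,\}.$$

**Proposition (3.1).** *If $S$ is admissible, then there is an exact sequence,*
$$0\to\operatorname{Sym}^3M\xrightarrow{\ \mu\ }L\xrightarrow{\ \theta\ }\operatorname{Ext}^4_R(\textstyle\bigwedge^3M,R)\to0.$$
*If $\operatorname{grade}J_3\ge5$, then the last term vanishes.*

**Proof.** We use the standard complex for a symmetric power. View the columns of $S$ as linear forms in $\operatorname{Sym}V$, and take the part of degree 3 of their Koszul complex:
$$G\colon\quad0\to\textstyle\bigwedge^3V^*\to\bigwedge^2V^*\otimes V\to V^*\otimes\operatorname{Sym}^2V\to\operatorname{Sym}^3V.$$
Then $H_0(G)=\operatorname{Sym}^3M$.

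Let $\mathfrak p$ be a prime at which $S$ has corank $c$, and split $S$ over $R_{\mathfrak p}$ as in Lemma (2.2). After a change of basis, $n-c$ of the linear forms are variables, and the others involve only the remaining variables. So $G_{\mathfrak p}$ is quasi-isomorphic to the corresponding complex for $S'$, which has length at most $c$.

If $\operatorname{depth}R_{\mathfrak p}\le2$, then $c\le1$. The complex for $S'$ is then either zero or multiplication on $R_{\mathfrak p}$ by a unit multiple of $\alpha$. So $G_{\mathfrak p}$ is acyclic. By the acyclicity lemma [PS], a finite free complex of length at most 3 is acyclic if it is so at all primes of depth at most 2. Thus $G$ is a resolution.

Next, let $\mathfrak p$ be an associated prime of $\operatorname{Sym}^3M$. The Auslander–Buchsbaum formula gives $\operatorname{depth}R_{\mathfrak p}\le\min(3,c)$. Since the depth is at most 3, admissibility gives $c\le2$. So the depth is at most 2, and therefore $c\le1$. Thus $\mu_{\mathfrak p}$ is a surjection between two modules isomorphic to $R_{\mathfrak p}/(\alpha)$, and so is bijective. Hence $\operatorname{Ker}\mu$ has no associated prime, and $\mu$ is injective.

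Let $H^i$ denote local cohomology with supports in $J_3$. Then $H^i(R)=0$ for $i\le3$. Since $M$ has projective dimension at most 1, also $H^i(M)=0$ for $i\le2$. Therefore,
$$L/J_2M=H^0(M/J_2M)\cong H^1(\operatorname{Sym}^3M).$$
Breaking $G$ into short exact sequences, we obtain
$$H^1(\operatorname{Sym}^3M)\cong\operatorname{Ker}\bigl(G_3\otimes H^4(R)\to G_2\otimes H^4(R)\bigr).\tag{3.1.1}$$
The dual of $G_3\to G_2$ sends $\omega\otimes\xi$ to $\pm\,\omega\wedge S\xi$, so its cokernel is $\bigwedge^3M$. Hence the kernel in (3.1.1) is $\operatorname{Hom}(\bigwedge^3M,H^4(R))$. This module is $\operatorname{Ext}^4_R(\bigwedge^3M,R)$, because $\bigwedge^3M$ is supported on $V(J_3)$ and $H^i(R)=0$ for $i\le3$. If $\operatorname{grade}J_3\ge5$, then $H^4(R)=0$ as well. ∎

The last term can be made concrete. If $y_1,\dots,y_4$ is a regular sequence annihilating $\bigwedge^3M$, then that term is $\operatorname{Hom}(\bigwedge^3M,R/(y))$. So its elements are the alternating trilinear forms on $V$, with values in $R/(y)$, that vanish when one argument lies in $SV$.

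**Theorem (3.2).** *Let $S$ be an admissible matrix over a ring $R$, and let $v\in V$ be such that $\operatorname{grade}I\ge2$. Then the following conditions are equivalent:*

(i) *There exists an $a\in R$ such that $\varphi(S,v,a)$ satisfies RC.*

(ii) *The class of $v$ lies in $L$.*

*If they hold, then the elements $a$ in* (i) *form a coset of $I$.*

**Proof.** Assume (i). We must show that $v\in SV+J_2V$ locally at each prime $\mathfrak p$ not containing $J_3$. This is trivial unless $\mathfrak p\supset J_2$. So assume that $R$ is local and that $S$ has corank exactly 2 over the residue field. Then $I\ne R$, and Proposition (2.3) yields $F_2=J_2$.

By Lemma (2.2), we may assume that $\varphi$ is the direct sum of an invertible matrix and a 3 by 3 matrix $\varphi(S',v',a')$. The entries of the latter generate $F_2$. So the entries of $v'$ lie in $J_2$. Thus (ii) holds.

Assume (ii). We may assume $I\ne R$. Set $W:=\operatorname{Spec}R\setminus V(J_3)$. Cover $W$ by principal open sets on which the class of $v$ lies in $J_2M$, the image of $\mu$. On each of them, $v\equiv v(f)$ modulo $SV$ for some cubic form $f$. So Proposition (2.5) and operation (a) of Lemma (2.2) provide a corner satisfying RC there. By Lemma (2.4), these corners agree modulo $I$ on the overlaps. Hence they define a section of $R/I$ over $W$.

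Since $I$ is perfect of grade 2, every prime $\mathfrak p\supset J_3$ satisfies
$$\operatorname{depth}(R/I)_{\mathfrak p}=\operatorname{depth}R_{\mathfrak p}-2\ge2.$$
So the restriction map $R/I\to\Gamma(W,R/I)$ is bijective. By surjectivity, our section is represented by some $a\in R$. For this $a$, the classes of the $C_{ik}$ vanish on $W$. By injectivity, they vanish in $R/I$. Thus (i) holds.

The last assertion is Lemma (2.4). ∎

**Theorem (3.3).** *Let $R$ be a Noetherian local ring. Consider the birational Gorenstein perfect $R$-algebras $B$ of grade $1$ such that*
$$F_1\ne R,\qquad\operatorname{grade}F_2\ge3,\qquad\operatorname{grade}F_3\ge4.$$

(1) *These algebras are exactly the cokernels of the matrices $\varphi(S,v,a)$ in which $S$ is admissible, $v$ represents an element of $L(S)$, the ideal $I$ has grade $2$, and $a$ belongs to the coset given by Theorem (3.2).*

(2) *For such a matrix, $\theta(v)=0$ if and only if, after an operation of type* (a), *there are a cubic form $f$ and elements $b_0,\dots,b_n$ of $R$ such that*
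$$v=v(f)\quad\text{and}\quad a=a(f)+b_0\alpha+\sum_{i=1}^n b_iw_i.\tag{3.3.1}$$
*The class of $f$ in $\operatorname{Sym}^3M$ is then uniquely determined by the matrix.*

(3) *If $\operatorname{grade}F_3>4$, then $B$ always has a presentation of the form (3.3.1).*

**Proof.** Given $B$, Proposition (2.3) provides a matrix $\varphi$ satisfying RC, and shows that $S$ is admissible and that $I$ has grade 2. Then $v$ represents an element of $L$ by Theorem (3.2). Conversely, a matrix as in (1) satisfies RC by Theorem (3.2), and its cokernel has the stated properties by Proposition (2.3). Thus (1) holds.

By Proposition (3.1), we have $\theta(v)=0$ if and only if $v\equiv v(f)$ modulo $SV$ for some $f$, and the class of $f$ is unique. Use operation (a) to arrange that $v=v(f)$. Then $a-a(f)\in I$ by Proposition (2.5) and Lemma (2.4). Thus (2) holds.

Finally, (3) follows from (2) and Proposition (3.1), since $F_3$ and $J_3$ have the same radical. ∎

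**Example (3.4)** (Canonical surfaces). Let $R:=\mathbb C[x_0,\dots,x_3]$. Consider a minimal surface of general type with $q=0$, $p_g=4$, and $K^2=n+5$, whose canonical map is a birational morphism. By [Cat], its canonical ring is presented by a matrix $\varphi(S,v,a)$ satisfying RC, with $S$ linear, $v$ cubic, and $a$ quintic. If the canonical image has ordinary singularities, then $S$ is admissible.

Let $S$ be any admissible matrix of linear forms, and grade $M$ so that it is generated in degree 0. Then $\mu$ has degree $n-1$, and $G_3$ is generated in degree 3. So (3.1.1) and graded local duality yield an exact sequence,
$$0\to(\operatorname{Sym}^3M)_{4-n}\to L_3\to\bigl((\textstyle\bigwedge^3M)_{n-5}\bigr)^*\to0.$$

There are therefore three ranges. For $K^2\le9$, every such surface with ordinary singularities comes from a cubic form with coefficients of degree $9-K^2$. For $K^2=10$, the space $L_3$ has dimension $\binom53=10$ for every admissible $S$. These two ranges are the ones treated by Ciliberto [Ci].

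For $K^2\ge11$, the ideal $I$ contains no quintic, so $a$ is unique. The surface is then determined by $S$ and one nonzero linear functional on $(\bigwedge^3M)_{K^2-10}$. Conversely, if $\alpha$ is irreducible, then every nonzero functional yields a birational Gorenstein algebra. Indeed, $\operatorname{grade}I=2$, because otherwise $\alpha$ would divide $w$, and $v=S(w/\alpha)$ would lie in $SV$. The singularities of the resulting surface must still be checked.

## 4. The generic algebras

In this section, we study the algebras obtained by making all the parameters in (3.3.1) indeterminates. Set
$$P_n:=\mathbb Z[s_{ij},\,t_\tau,\,b_0,\dots,b_n].$$
The corresponding matrix satisfies RC, and $I$ has grade 2, by Proposition (2.5). Also $\Delta\ne0$, since the coefficient of $b_0$ in $\Delta$ is $\alpha^2$. So the cokernel is a $P_n$-algebra $B_n$ by Proposition (2.3). For $n=0$, set $P_0:=\mathbb Z[b_0]$ and $B_0:=P_0/(b_0)$.

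Every ring map $P_n\to R$ yields an $R$-algebra $B_n\otimes R$. By the uniqueness in Proposition (2.3), each algebra of Theorem (3.3) with $\theta(v)=0$ is of this form.

**Lemma (4.1).** *There are $c_{ik}^l$ and $d_{ik}$ in $\mathbb Z[s_{ij},t_\tau]$, homogeneous in the $s_{ij}$ of degrees $n-2$ and $2n-4$, such that $B_n$ is defined as a quotient of $P_n[u_1,\dots,u_n]$ by the relations*
$$v(f)+Su=0,\qquad a(f)+\alpha\beta+v(f)^*u=0,\qquad u_iu_k=\beta A_{ik}+d_{ik}+\sum_lc_{ik}^lu_l,$$
*where $\beta:=b_0-\sum_{i\ge1} b_iu_i$. In particular, $B_n$ is a polynomial ring in $b_1,\dots,b_n$ over $D_n:=B_n/(b_1,\dots,b_n)$.*

**Proof.** Let $C^0$ be the value of $C$ when $a=a(f)$. Its entries have degree $3n-4$ in the $s_{ij}$, whereas $\alpha$ and the $w_l$ have degrees $n$ and $2n-2$. By Proposition (2.5), we may write
$$C^0_{ik}=d_{ik}\alpha-\sum_l c^l_{ik}w_l$$
with coefficients of the stated degrees. Since $w=-\alpha u$ in $B_n$, the first two relations are the ones given by the columns of $\varphi$, and the third is (2.3.1).

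Conversely, the ring defined by these relations is generated as a module by $1,u_1,\dots,u_n$, and the columns of $\varphi$ are relations among these generators. So this ring is $B_n$. For the last assertion, use $\beta$ as a variable in place of $b_0$. ∎

**Lemma (4.2).** *Let $U$ be a principal submatrix of $S$ of size $n-c$. Then $P_n[1/\det U]$ is a localization of a polynomial ring over a copy of $P_c$, whose matrix is the Schur complement $S'$, and*
$$B_n[1/\det U]\cong B_c\otimes_{P_c}P_n[1/\det U].$$

**Proof.** Set $O:=\mathbb Z[s_{ij}][1/\det U]$. The entries of $S'$, together with the entries of $S$ in the rows meeting $U$, are coordinates on $\operatorname{Spec}O$. Split $\varphi$ as in Lemma (2.2), and let $V\to V'$ be the resulting projection onto the summand of rank $c$. Primes will denote the objects attached to $S'$. We have
$$\operatorname{adj}(U\oplus S')=(\alpha'\operatorname{adj}U)\oplus(\det U)A',$$
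and $\alpha'$ annihilates $M$. Hence $v'\equiv v(f')$ modulo $S'V'$, where $f'$ is $\det U$ times the image of $f$ in $\operatorname{Sym}^3V'$. The coefficients of $f'$ form part of a basis of the $O$-linear forms in the $t_\tau$. By a further operation of type (a), arrange that $v'=v(f')$.

All these operations are defined over $O[t_\tau]$. They add an element of that ring to $a$, and they transform the column $(\alpha,w)$ by an invertible matrix into $\det U\cdot(\alpha',0,w')$. When all the $b_i$ are set equal to zero, Lemma (2.4) gives $a'-a(f')\in I$. Therefore,
$$a'=a(f')+b_0'\alpha'+\sum_{i=1}^cb_i'w_i',$$
where $b_0',\dots,b_c'$ belong to a system of variables obtained from the $b_i$ by an invertible affine substitution over $O[t_\tau]$.

Thus $\varphi(S',v',a')$ is the generic matrix for $c$. The resulting isomorphism of cokernels preserves 1. So it preserves products, as in the proof of Proposition (2.3). ∎

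**Example (4.3)** (Small $n$). Let $k$ be a field. Clearly $B_0\otimes k=k$.

For $n=1$, the relations are $t=-su$ and $u^2=\beta$. So $D_1\otimes k=k[s,u]$.

For $n=2$, write $S=\begin{pmatrix}x&y\\y&z\end{pmatrix}$ and $f=t_1e_1^3+t_2e_1^2e_2+t_3e_1e_2^2+t_4e_2^3$. Then
$$v_1=t_1z,\qquad v_2=t_4x-t_3y+t_2z,\qquad a(f)=t_2v_2+t_1(t_4y-t_3z).$$
Direct substitution gives
$$C^0_{11}=-t_3w_1-t_4w_2,\quad C^0_{12}=t_1t_4\alpha+t_2w_1,\quad C^0_{22}=t_2w_2-t_1w_1-t_1t_3\alpha.$$
So, in $D_2$, both rows of the matrix
$$\begin{pmatrix}u_1&u_2&t_1\\t_4&u_1-t_3&u_2+t_2\end{pmatrix}$$
are orthogonal to $(x,y,z)$, and their cross product is $\beta\cdot(x,y,z)$. These five equations are the Plücker equations of the cone over the Grassmannian $\operatorname{Gr}(2,5)$. That cone is integral of dimension 7, and $D_2\otimes k$ also has dimension 7. Hence $\operatorname{Spec}(D_2\otimes k)$ is the cone. In particular, it is smooth away from its vertex.

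**Theorem (4.4).** *Let $k$ be any field, and let $n\ge2$. Set $R:=P_n\otimes k$ and $B:=B_n\otimes k$. Then $B$ is a birational Gorenstein perfect $R$-algebra of grade $1$. As a ring, it is a normal Gorenstein domain, smooth over $k$ outside a closed set of codimension at least $5$. Moreover,*
$$\operatorname{height}F_i=\binom{i+1}2\quad\text{for }2\le i\le n.$$
*Thus the bounds of Kleiman and Ulrich are all sharp, and $N_4$ has codimension $6$ when $n\ge3$.*

**Proof.** The first assertion follows from Propositions (2.5) and (2.3), just as it does over $\mathbb Z$. Since $R$ is regular, $B$ is a Gorenstein ring of pure dimension $\dim R-1$. The heights are those of the $J_i$ by Proposition (2.3)(3), and $S$ is generic. They are unchanged on localizing $R$ at the origin, so we obtain examples over a regular local ring.

The preimage of $V(J_3)$ in $\operatorname{Spec}B$ is empty or of codimension 5. On its complement, Lemma (4.2) applies locally with $c\le2$. There, by Lemma (4.1) and Example (4.3), the nonsmooth locus has codimension at least 7. Thus $B$ is smooth in codimension 4, and so normal by Serre's criterion.

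Finally, give the $s_{ij}$ and $b_1,\dots,b_n$ degree 1, the $t_\tau$ degree 2, the $u_i$ degree $n$, and $b_0$ degree $n+1$. Then $B$ is positively graded, with $k$ in degree 0. Being normal, it is a domain. ∎

**Corollary (4.5).** *Let $(R,\mathfrak m,k)$ be a local ring, and let $B$ be a birational Gorenstein perfect algebra of grade $1$ with $\operatorname{grade}F_2\ge3$ and $F_3\ne R$. Then either $\operatorname{grade}F_3\le4$, or else $B/\mathfrak mB=k\oplus\mathfrak n$ for an ideal $\mathfrak n$ with $\mathfrak n^2=0$.*

**Proof.** Suppose $\operatorname{grade}F_3>4$. Then $B=B_n\otimes R$ by Theorem (3.3). Since $F_3\ne R$, the corank $c$ of $S$ over $k$ is at least 3. By Lemma (4.2), we may assume that $n=c$, so that all the $s_{ij}$ lie in $\mathfrak m$. Since $n\ge3$, the relations of Lemma (4.1) then reduce modulo $\mathfrak m$ to $u_iu_k=0$. ∎

The proof uses only the vanishing of $\theta(v)$. So the Ext term in Proposition (3.1) cannot be omitted. For instance, the normalization of $k[[x_1,\dots,x_4]]/(x_1x_2x_3x_4)$ has closed fiber $k^4$, and hence has $\theta(v)\ne0$.

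**Corollary (4.6).** *Let $B$ be an algebra as in Theorem (3.3).*

(1) *Suppose that $R=k[[x_1,\dots,x_m]]$ with $k$ a field, and that $\operatorname{grade}F_3>4$. Then the deformations of the $k$-algebra $B$ are unobstructed.*

(2) *Suppose that $R=\mathbb C\{x_1,\dots,x_m\}$ with $m\le5$, and that $\theta(v)=0$, as it is if $\operatorname{grade}F_3>4$. Then the analytic germ defined by $B$ is smoothable.*

**Proof.** Consider (1). Let $\Lambda'\to\Lambda$ be a surjection of Artinian local $k$-algebras with residue field $k$, and let $B_\Lambda$ be a flat deformation of $B$ over $\Lambda$. Lifting the images of the $x_i$ makes $B_\Lambda$ a finite algebra over $R_\Lambda:=\Lambda[[x_1,\dots,x_m]]$. By flatness, a free resolution of $B$ lifts. So $B_\Lambda$ is perfect of grade 1.

The dual resolution shows that $\operatorname{Ext}^1_{R_\Lambda}(B_\Lambda,R_\Lambda)$ is flat over $\Lambda$ and reduces to $\operatorname{Ext}^1_R(B,R)\cong B$. Lifting a generator, we conclude that $B_\Lambda$ is Gorenstein over $R_\Lambda$. The Fitting ideals keep their grades, because $R_\Lambda$ is Cohen–Macaulay and has the same underlying space as $R$.

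Hence Theorem (3.3) applies over $R_\Lambda$, and $B_\Lambda=B_n\otimes R_\Lambda$ for some map $P_n\to R_\Lambda$. Since $P_n$ is a polynomial ring, this map lifts to $R_{\Lambda'}$. The algebra $B_n\otimes R_{\Lambda'}$ is the cokernel of a matrix that is injective modulo the maximal ideal of $\Lambda'$. So it is flat over $\Lambda'$, and it extends $B_\Lambda$.

Consider (2). Let $T$ be the complex affine space with coordinate ring $P_n\otimes\mathbb C$. The germ is the pullback of the generic algebra along a holomorphic map $\psi\colon\Omega\to T$, where $\Omega$ is a ball in $\mathbb C^m$. Pull the generic algebra back instead along the submersion
$$\Omega\times T\to T,\qquad(x,\epsilon)\mapsto\psi(x)+\epsilon.$$
As before, we get a family that is flat near $\epsilon=0$. Its fibers have dimension at most 4, and the singular locus of its total space has codimension at least 5 by Theorem (4.4). So almost every fiber misses that locus. By Sard's theorem, almost every fiber is smooth. ∎

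**Example (4.7)** (Smooth fourfolds without quadruple points). Fix $n\ge3$ and $e\ge0$, and let $R:=\mathbb C[x_0,\dots,x_5]$. Take the $s_{ij}$, the $t_\tau$, and $b_0$ to be general forms of degrees $1$, $e$, and $n-3+2e$. Take $b_1=\dots=b_n=0$, and set $X:=\operatorname{Proj}(D_n\otimes R)$.

Evaluation of these forms at any nonzero point of $\mathbb C^6$ is a surjective linear function of their coefficients. So, for general forms, the preimage in $\mathbb C^6\setminus0$ of a given closed set of parameter values has at least the codimension of that set. By Theorem (4.4) and Lemma (4.1), the locus $V(J_3)$ and the image of the singular locus of $D_n\otimes\mathbb C$ have codimension at least 6. Their preimages are stable under scaling, and are therefore empty. Generic smoothness now shows that $X$ is smooth. It is connected, since its graded ring is Cohen–Macaulay with $\mathbb C$ in degree 0.

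Thus $X$ is a smooth fourfold that maps finitely and birationally onto a hypersurface of degree $3n-3+2e$ in $\mathbb P^5$, with no fiber of length greater than 3. Yet the expected dimension of $N_4$ is 1. Since $a$ has degree $2n-3+2e$, the symmetric presentation gives $\omega_X=\mathcal O_X(2n-9+2e)$.

For $n=4$ and $e=0$, we get a Fano fourfold with $(-K_X)^4=9$. For $n=3$ and $e=0$, we get a del Pezzo fourfold of degree 6, which is $\mathbb P^2\times\mathbb P^2$ by Fujita's classification [Fu]. In that case, the absence of quadruple points is a geometric counterpart of Strassen's theorem [St] that a general $3\times3\times3$ tensor is not a sum of four decomposable tensors.
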